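\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\half}{\tfrac{1}{2}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of Chandee's bound]{A Short Proof of Chandee's Bound for
Shifted Moments of the Riemann Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2009, Chandee showed that the Riemann hypothesis (RH) bounds the shifted
moments of $\zeta(\half+it)$ to within a factor $(\log T)^{\epsilon}$ of their
expected size. We give a short proof of this theorem for any number of shifts
and all positive exponents. We choose the length of Soundararajan's majorant for
$\log|\zeta|$ according to the measure of a set of large values, and then
average the majorant over that set. One choice of parameters covers large values
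of every size, so that no division into cases is needed.
\end{abstract}

\maketitle

\section{Introduction}

For $k>0$, the moment
$$ M_k(T) := \int_0^T |\zeta(\half+it)|^{2k}\,dt $$
is expected to be asymptotic to a multiple of $T(\log T)^{k^2}$, with a constant
predicted by Keating and Snaith \cite{KS}. The cases $k=1$ and $k=2$ are
classical theorems of Hardy--Littlewood and Ingham (see \cite{Ti}). For general
$k$, Soundararajan \cite{So} deduced from RH that
$M_k(T)\ll_{k,\epsilon}T(\log T)^{k^2+\epsilon}$, and Harper \cite{Ha} later
removed the $\epsilon$.

To measure the correlation between nearby values of $\zeta$, Chandee \cite{Ch}
studied the shifted moments
$$ M_{\bf k}(T,\vec\alpha) := \int_0^T \prod_{j=1}^m
|\zeta(\half+it+i\alpha_j)|^{2k_j}\,dt, $$
where ${\bf k}=(k_1,\dots,k_m)$ and $\vec\alpha=(\alpha_1,\dots,\alpha_m)$. Our
purpose is to give a simpler proof of her upper bound.

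\begin{thm}\label{thm:main}
Assume RH. Let $k_1,\dots,k_m$, $D$ and $\epsilon$ be positive real numbers. If
$T$ is large and the real shifts satisfy $|\alpha_j|\le T$ and
$|\alpha_j-\alpha_l|\le D$ for all $j,l$, then
\begin{equation}\label{eqn:main}
M_{\bf k}(T,\vec\alpha)\ll_{{\bf k},D,\epsilon}
T(\log T)^{k_1^2+\dots+k_m^2+\epsilon}
\prod_{j<l}\Big(\min\Big\{\frac{1}{|\alpha_j-\alpha_l|},\log T\Big\}\Big)^{2k_jk_l}.
\end{equation}
\end{thm}

The minimum is read as $\log T$ when $\alpha_j=\alpha_l$. This statement contains
\cite[Theorem 1.1]{Ch}, in which $\alpha_j=O(\log T)$ and
$\alpha_j-\alpha_l=O(1)$. The case $m=1$ is Soundararajan's bound.

The $\epsilon$ in (\ref{eqn:main}) was removed by Ng, Shen and Wong \cite{NSW}
for two shifts with equal exponents, and by Curran \cite{Cu} in general. Both
proofs build on Harper's division of the primes into an unbounded number of
blocks, and both use a bound for $M_k(T)$ as an input. Arguin, Bailey and Roberts
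\cite{ABR} recently recovered Harper's bound by another argument on many scales.
We do not obtain these sharper results. The simplest earlier route to Theorem
\ref{thm:main} that we know is the original one of \cite{So} and \cite{Ch}, which
we now recall.

Put
$$ f(t) := \sum_{j=1}^m k_j\log|\zeta(\half+it+i\alpha_j)|, \qquad
S(T,V) := \{t\in[T,2T] : f(t)>V\}. $$
In \cite{So} and \cite{Ch} one fixes the height $V$ and bounds $f$ by a sum over
prime powers, whose length is defined separately in three ranges of $V$. A
pointwise bound for $\zeta$ excludes very large $V$, and a conditional estimate
for $\sum p^{-2it}\log p$ removes the squares of primes. The set $S(T,V)$ is then
covered by two exceptional sets. Their measures are estimated by high moments,
with a further division into cases.

We fix the measure instead of the height. If $S=S(T,V)$ has measure at least
$Te^{-h}$, we choose the length of the sum in terms of $h$ and use
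$$ V\le\frac{1}{\meas(S)}\int_S f(t)\,dt. $$
The right side is linear in $f$. We may therefore bound the average of each part
of the sum by H\"older's inequality and add the results. This one step replaces
the ranges of $V$, the exceptional sets, the pointwise bound and the conditional
estimate for prime squares.

The ingredients are known. Proposition \ref{prop:sound}, the moment bound in the
proof of Lemma \ref{lem:average}, and the idea of cutting the prime sum in two
are due to Soundararajan \cite{So}. Averaging over a set of density $e^{-h}$ by
means of a moment of order about $h$ is the usual way to derive Chang's lemma
\cite{Chang} from Rudin's inequality in additive combinatorics. We express the
variance through values of $\zeta$ near the $1$-line, as Curran \cite{Cu} does.
What appears to be new is the use of this averaging, with the length tied to $h$,
to bound moments of $\zeta$.

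Theorem \ref{thm:main} is proved in \S 2. We include a proof of Proposition
\ref{prop:sound} in the Appendix, so that only textbook results are assumed.

\section{Proof of Theorem \ref{thm:main}}

We first work on $[T,2T]$, with $T$ large and with arbitrary real shifts
$|\alpha_j|\le T/2$. Implied constants may depend on ${\bf k}$, and any other
dependence is indicated. The letter $p$ denotes a prime. Let
$$ a(n) := \sum_{j=1}^m k_jn^{-i\alpha_j}, \qquad
W := \sum_p\frac{|a(p)|^2}{p^{1+1/\log T}}. $$
The Euler product gives $\re\sum_p p^{-s}=\log|\zeta(s)|+O(1)$ for $\re s>1$.
Expanding $|a(p)|^2$, we find that
\begin{equation}\label{eqn:W}
W=\sum_{j,l=1}^m k_jk_l
\log\Big|\zeta\Big(1+\frac{1}{\log T}+i(\alpha_j-\alpha_l)\Big)\Big|+O(1).
\end{equation}
In particular $0\le W\ll\log\log T$. Our estimate for large values is the
following.

\begin{thm}\label{thm:meas}
Assume RH, let $\epsilon>0$, and put $V_h := \sqrt{(1+\epsilon)hW}+\epsilon h$.
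There is a positive integer $h_0$, depending only on ${\bf k}$ and $\epsilon$,
such that
$$ \meas(S(T,V_h))<Te^{-h} \qquad\text{for every integer } h\ge h_0. $$
\end{thm}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
We may suppose that $\epsilon\le 1/6$. By the inequality of the arithmetic and
geometric means,
$$ 2\sqrt{(1+\epsilon)hW}\le(1-3\epsilon)h+\frac{1+\epsilon}{1-3\epsilon}\,W, $$
and so $2V_h-h\le(1+8\epsilon)W-\epsilon h$. For $h>h_0$, the part of $[T,2T]$ on
which $V_{h-1}<f\le V_h$ has measure less than $Te^{1-h}$. Since $V_h$ increases
to infinity,
$$ \int_T^{2T}e^{2f(t)}\,dt
\le Te^{2V_{h_0}}+\sum_{h>h_0}Te^{1-h}e^{2V_h}
\ll_\epsilon T\sum_{h\ge h_0}e^{2V_h-h}
\ll_\epsilon Te^{(1+8\epsilon)W}. $$
Here $e^{8\epsilon W}=(\log T)^{O(\epsilon)}$. Renaming $\epsilon$ and using
(\ref{eqn:W}), we obtain
\begin{equation}\label{eqn:dyadic}
\int_T^{2T}e^{2f(t)}\,dt\ll_\epsilon T(\log T)^{\epsilon}\prod_{j,l=1}^m
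\Big|\zeta\Big(1+\frac{1}{\log T}+i(\alpha_j-\alpha_l)\Big)\Big|^{k_jk_l}.
\end{equation}
As $(s-1)\zeta(s)$ is entire, we have
$\zeta(1+1/\log T+iu)\ll_D\min\{1/|u|,\log T\}$ for $|u|\le D$. Thus if all
$|\alpha_j-\alpha_l|\le D$, the integral in (\ref{eqn:dyadic}) satisfies the bound
in (\ref{eqn:main}).

It remains to pass to $[0,T]$, with shifts as in Theorem \ref{thm:main}. After
translating $t$ by $\alpha_1$, all shifts have size at most $D$ and the range of
integration lies in $[-2T,2T]$. Replacing $t$ by $-t$ only changes the signs of
the shifts, so it is enough to treat $[0,2T]$. We sum the bound just proved over
the intervals $[U,2U]$ with $U=T,T/2,T/4,\dots$, for as long as $U$ exceeds a
large constant $U_0\ge 2D$. The remaining interval contributes $O_D(1)$. The
factor multiplying $T$ in (\ref{eqn:main}) is nondecreasing in $T$ and is
$\gg_D 1$, so (\ref{eqn:main}) follows.
\end{proof}

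For Theorem \ref{thm:meas} we need two tools. The first is a weak form of the
Proposition in \cite{So}, and is our only use of RH.

\begin{prop}\label{prop:sound}
Assume RH. For $T$ large, $T/2\le t\le 3T$ and $1<x\le T$,
$$ \log|\zeta(\half+it)|\le\re\sum_{2\le n\le x}
\frac{\Lambda(n)}{n^{\frac12+\frac{1}{\log x}+it}\log n}\frac{\log(x/n)}{\log x}
+O\Big(\frac{\log T}{\log x}\Big). $$
\end{prop}

The second bounds the average of a prime sum over an arbitrary set.

\begin{lemma}\label{lem:average}
Let $r$ be a positive integer and let $P(t)=\sum_q b(q)q^{-it}$, where $q$ runs
over a set of primes, or over a set of squares of primes, with $q\le T^{1/r}$. If
$S\subset[T,2T]$ has measure at least $Te^{-h}$, then
$$ \frac{1}{\meas(S)}\int_S|P(t)|\,dt
\le\big(C\,r!\,e^h\big)^{1/(2r)}\Big(\sum_q|b(q)|^2\Big)^{1/2}, $$
where $C\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $P(t)^r=\sum_{n\le T}c(n)n^{-it}$. Each $n$ has at most $r!$
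representations as an ordered product $q_1\cdots q_r$, so Cauchy's inequality
gives $\sum|c(n)|^2\le r!\,(\sum|b(q)|^2)^r$. By the mean value theorem for
Dirichlet polynomials \cite[Theorem 9.1]{IK},
$$ \int_T^{2T}\Big|\sum_{n\le T}c(n)n^{-it}\Big|^2dt\le CT\sum_{n\le T}|c(n)|^2. $$
H\"older's inequality now yields
\[ \Big(\frac{1}{\meas(S)}\int_S|P(t)|\,dt\Big)^{2r}
\le\frac{e^h}{T}\int_T^{2T}|P(t)|^{2r}\,dt
\le C\,r!\,e^h\Big(\sum_q|b(q)|^2\Big)^r. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meas}]
Suppose that $S=S(T,V_h)$ has measure at least $Te^{-h}$. With $0<\delta\le1$ to
be chosen below, put
$$ r=\lceil\delta h\rceil, \qquad x=T^{1/r}, \qquad z=T^{1/h}, $$
so that $1<z\le x\le T$. Proposition \ref{prop:sound}, applied at each point
$t+\alpha_j$, gives
$$ f(t)\le\re\sum_{2\le n\le x}b(n)n^{-it}+O(r), \qquad
b(n) := \frac{a(n)\Lambda(n)}{n^{\frac12+\frac{1}{\log x}}\log n}
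\frac{\log(x/n)}{\log x}. $$
Since $b(n)\ll n^{-1/2}$, the cubes and higher powers of primes contribute
$O(1)$. Hence for $t\in S$,
\begin{equation}\label{eqn:split}
V_h<|P_1(t)|+|P_2(t)|+|P_3(t)|+O(\delta h+1),
\end{equation}
where $P_1$, $P_2$ and $P_3$ are the parts of the sum over the primes $p\le z$,
the primes $z<p\le x$, and the squares $p^2\le x$. Their coefficients satisfy
\begin{gather*}
\sum_{p\le z}|b(p)|^2\le W, \qquad \sum_{p^2\le x}|b(p^2)|^2\ll1,\\
\sum_{z<p\le x}|b(p)|^2\ll\frac{1}{\log z}\sum_{p\le x}\frac{\log p}{p}
\ll\frac{\log x}{\log z}=\frac hr\le\frac1\delta.
\end{gather*}

Now average (\ref{eqn:split}) over $S$. To $P_1$ we apply Lemma \ref{lem:average}
with $h$ in place of $r$. By Stirling's formula,
$(C\,h!\,e^h)^{1/h}\le(1+\epsilon)h$ once $h$ is large in terms of $\epsilon$. To
$P_2$ and $P_3$ we apply the lemma with $r$ itself, noting that
$(C\,r!\,e^h)^{1/r}\le Cre^{1/\delta}\ll_\delta h$. The result is
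$$ V_h\le\sqrt{(1+\epsilon)hW}+O_\delta(\sqrt h)+O(\delta h), $$
that is, $\epsilon\le O_\delta(h^{-1/2})+O(\delta)$. The implied constants do not
depend on $T$ or on the shifts. Choosing first $\delta$ small and then $h_0$
large, both in terms of ${\bf k}$ and $\epsilon$, we reach a contradiction for
every $h\ge h_0$.
\end{proof}

\section{Appendix}

We prove Proposition \ref{prop:sound} by the argument of \cite[\S 2]{So}, which
becomes a little shorter when the constant in the error term is not needed. The
sum in the proposition vanishes for $1<x\le2$, so this range follows from the
case $x=2$. We may therefore assume that $2\le x\le T$, and also that
$\zeta(\half+it)\ne0$. Write $s=\sigma+it$ and $s_0=\sigma_0+it$, where
$\sigma_0=\half+1/\log x<2$.

Let $\rho$ run over the nontrivial zeros of $\zeta$. On RH, the Hadamard product
and Stirling's formula \cite[\S 12]{Da} give, for $\half\le\sigma\le2$,
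\begin{equation}\label{eqn:hadamard}
-\re\frac{\zeta'}{\zeta}(s)=-F(s)+O(\log T), \qquad
F(s) := \sum_\rho\frac{\sigma-\half}{|s-\rho|^2}\ge0.
\end{equation}
Integrating over $\half\le\sigma\le\sigma_0$, we get
\begin{equation}\label{eqn:offline}
\log|\zeta(\half+it)|\le\log|\zeta(s_0)|+O\Big(\frac{\log T}{\log x}\Big).
\end{equation}

Next let $\sigma\ge\sigma_0$. We evaluate
$-\frac{1}{2\pi i}\int_{(1)}\frac{\zeta'}{\zeta}(s+w)\,x^w w^{-2}\,dw$ once term
by term and once by moving the line to the left. This gives the explicit formula
\begin{align*}
\sum_{n\le x}\frac{\Lambda(n)}{n^s}\log\frac xn
={}&-\frac{\zeta'}{\zeta}(s)\log x-\Big(\frac{\zeta'}{\zeta}\Big)'(s)
-\sum_\rho\frac{x^{\rho-s}}{(\rho-s)^2}\\
&+\frac{x^{1-s}}{(1-s)^2}-\sum_{\nu\ge1}\frac{x^{-2\nu-s}}{(2\nu+s)^2}.
\end{align*}
The second line is $O(x^{1-\sigma}/T^2)$, and its integral over
$\sigma\ge\sigma_0$ is $O(1)$. The sum over $\rho$ has modulus at most
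$$ x^{\frac12-\sigma}\sum_\rho\frac{1}{|s_0-\rho|^2}
=x^{\frac12-\sigma}F(s_0)\log x, $$
and the integral of this bound over $\sigma\ge\sigma_0$ is $F(s_0)/e$. On
integrating the explicit formula over $\sigma\ge\sigma_0$ and taking real parts,
we therefore find that
$$ (\log x)\log|\zeta(s_0)|\le
\re\sum_{2\le n\le x}\frac{\Lambda(n)}{n^{s_0}\log n}\log\frac xn
-\re\frac{\zeta'}{\zeta}(s_0)+\frac{F(s_0)}{e}+O(1). $$
By (\ref{eqn:hadamard}), the last three terms together are at most $O(\log T)$.
Dividing by $\log x$ and using (\ref{eqn:offline}) proves the proposition. \qed

\end{document}
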